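# Zero averages and full support without induction on scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Díaz and Bochi proved that an orbit "controlled at any scale with a long sparse tail" generates measures whose typical points have dense orbits and zero Birkhoff average. We prove this theorem in full from one subadditive inequality. We also replace their inductive construction of controlled orbits by a single greedy rule, valid for every continuous potential. As an application we recover the open and dense existence of fully supported nonhyperbolic ergodic measures, including the later refinement to positive entropy.

## 1. Statements and previous work

Let $f$ be a homeomorphism of a compact metric space $(X,d)$, let $\varphi:X\to\mathbb R$ be continuous, and let $Y\subset X$ be nonempty and compact. Write
$$S_L\varphi=\sum_{i=0}^{L-1}\varphi\circ f^i,\qquad \mu_N(x)=\frac1N\sum_{i=0}^{N-1}\delta_{f^ix}.$$
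Intervals are intervals of $\mathbb N=\{0,1,\dots\}$. A set is *$\delta$-dense in $Y$* if every point of $Y$ is within distance $\delta$ of it.

### The criterion

We recall the definitions of [BDB]. A *scale* is a sequence of positive integers $T_n=\kappa_nT_{n-1}$ with $3\mid T_0$, integers $\kappa_n\ge3$, and $\kappa_{n+1}/\kappa_n\to\infty$. An *$n$-block* is an interval $[kT_n,(k+1)T_n)$. Any two blocks are nested or disjoint.

A set $R\subset\mathbb N\setminus\{0\}$ is a *long sparse tail* if it satisfies two conditions.

* **(T1)** Every component (maximal interval) of $R$ is a block. We let $R_n$ be the union of the components that are $n$-blocks, and put $R_{\ge n}=\bigcup_{m\ge n}R_m$.
* **(T2)** There is a summable sequence $\varepsilon_n\in(0,1)$ with the following property. For every $n\ge1$ and every $n$-block $I\not\subset R$, we have $0<\#(I\cap R_{n-1})<\varepsilon_nT_n$, and $I\cap R_{n-1}$ is at distance more than $T_n/3$ from the first and last elements of $I$.

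A point $x$ is *controlled* (at any scale with a long sparse tail, with respect to $\varphi$ and $Y$) if there are a scale, a long sparse tail $R$, and positive sequences $\alpha_n,\delta_n\downarrow0$ such that:

* **(C1)** $\{f^ix:i\in I\}$ is $\delta_n$-dense in $Y$ for every component $I$ of $R_n$;
* **(C2)** $|\sum_{i\in I}\varphi(f^ix)|\le\alpha_nT_n$ for every $n$-block $I\not\subset R_{\ge n+1}$.

The main theorem of [BDB], their Theorem 1, is the case $Y=X$ of the following.

**Theorem A.** *Let $x$ be controlled and let $\mu$ be any weak∗ limit point of $(\mu_N(x))$. For $\mu$-almost every $y$, the closure of the forward orbit of $y$ contains $Y$, and*
$$\lim_{L\to\infty}\tfrac1LS_L\varphi(y)=0=\int\varphi\,d\mu .$$
*The same holds for almost every ergodic component of $\mu$.*

### Existence of controlled points

A *chain of length $n$* in a family of sets is a sequence of members $D_0,\dots,D_n$ with $D_{i+1}\subset f(D_i)$.

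A *flip-flop family with sojourns along $Y$* is a nonempty family $\mathfrak F=\mathfrak F^+\sqcup\mathfrak F^-$ of nonempty compact sets, called *plaques*, with the following properties.

* **(F1)** There is $\beta>0$ such that $\pm\varphi\ge\beta$ on the members of $\mathfrak F^\pm$.
* **(F2)** The image of each plaque contains a member of $\mathfrak F^+$ and a member of $\mathfrak F^-$.
* **(F3)** There are $\zeta_n\to0$ such that $\operatorname{Lip}(f^{-n}|D_n)\le\zeta_n$ for every chain $D_0,\dots,D_n$.
* **(F4)** For each $\delta>0$ there are $N$ and $Z_\delta$ such that, for every plaque $D$, the set $f^N(D)$ contains a plaque $D'$ with two properties: $\operatorname{Lip}(f^{-i}|D')\le Z_\delta$ for $0\le i\le N$, and $\{y,\dots,f^Ny\}$ is $\delta$-dense in $Y$ for all $y\in f^{-N}(D')$.

Condition (F4) is slightly weaker than the one in [BDB], which asks for $D'$ of either sign and for the bounds $\zeta_i$ in place of $Z_\delta$.

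**Theorem B** ([BDB, Theorem 2]). *Every plaque of such a family contains a controlled point.*

### The application

For a closed manifold $M$, let $\mathcal{RT}(M)$ be the set of $C^1$-robustly transitive diffeomorphisms that have two hyperbolic periodic points of different indices and a partially hyperbolic splitting $TM=E^{uu}\oplus E^c\oplus E^{ss}$ with $\dim E^c=1$.

**Theorem C** ([BDB, Theorem 9]; positive entropy is due to [BDK]). *Every $f$ in a $C^1$-open and dense subset of $\mathcal{RT}(M)$ has an ergodic measure with support $M$, zero centre exponent and positive entropy.*

### Previous proofs and what is new

The theorems are known. What is new is their proofs.

The proof of Theorem A in [BDB, §2.3], the only one I know, treats density and averages separately. It uses ten auxiliary statements, including two analyses of exceptional time intervals, and a Borel–Cantelli argument. We keep only its elementary bound on the density of the tail, which we reprove. Both conclusions then follow from inequality (2) below, by the classical blocking argument of subadditive ergodic theory.

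Theorem B is proved in [BDB, §§3–4] by an induction over scales and "patterns", extending [BBD]. At each scale the averages are placed in windows $\pm[\alpha_n/2,\alpha_n]$. The later paper [BDK] also uses induction on scales, and obtains entropy through joinings. Bonatti and Zhang [BZ] prove Theorem C without entropy by another route, which combines the periodic approximations of [GIKN] with Liao–Gan shadowing.

Our construction uses no induction on scales, patterns or shadowing. It chooses the next sign opposite to an estimate of the current Birkhoff sum. Bochi, Bonatti and Díaz [BBD, §§1.3, 1.5] note that a simpler strategy keeps the sums bounded when $\varphi$ is Hölder, but that this does not suffice for $C^1$ applications. The new step, Lemma 1, handles merely continuous $\varphi$ by revising each term of the estimate only after sparse, fixed delays. Shifting the terms of a telescoping series in time is modelled on Sinai's cohomology lemma [Bo, Lemma 1.6].

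Theorems A and B use only Birkhoff's theorem and the ergodic decomposition. Theorem C also needs some textbook facts and two earlier perturbation results, both used in [BDB] as well. They are stated where they are used.

## 2. Proof of Theorem A

Define continuous functions
$$\rho_L(y)=\max_{z\in Y}\min_{0\le i<L}d(z,f^iy),\qquad A_L=|S_L\varphi|+L\rho_L .$$
Then $0\le A_L\le BL$, where $B=\|\varphi\|_\infty+\operatorname{diam}X$. Since $\rho_{L+L'}\le\min(\rho_L,\rho_{L'}\circ f^L)$, we have
$$A_{L+L'}\le A_L+A_{L'}\circ f^L .$$

**The tail has small density.** Let $J$ be an initial segment of an $(m+1)$-block. If $J$ meets $R_m$, that block is not contained in $R$, and (T2) gives $\#J>T_{m+1}/3$. So in all cases $\#(J\cap R_m)\le3\varepsilon_{m+1}\#J$. The interval $[0,N)$ is a disjoint union of such segments. Hence
$$\#(R_{\ge n}\cap[0,N))\le\eta_nN,\qquad \eta_n:=3\sum_{m>n}\varepsilon_m\longrightarrow0. \tag{1}$$

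**The inequality.** Fix $n\ge1$. An $n$-block contained in $R$ lies in $R_{\ge n}$. Any other $n$-block $[p,p+T_n)$ contains a component of $R_{n-1}$, by (T2). For such a block, (C1) and (C2) give
$$A_{T_n}(f^px)\le(\alpha_n+\delta_{n-1})T_n.$$
Cut an arbitrary interval $[i,i+L)$ into $n$-blocks and at most two shorter pieces. By subadditivity,
$$A_L(f^ix)\le(\alpha_n+\delta_{n-1})L+B\,\#\big(R_{\ge n}\cap[i,i+L)\big)+2BT_n .$$
Average over $0\le i<N$. Each integer lies in at most $L$ of these intervals, so (1) gives
$$\int\frac{A_L}L\,d\mu_N(x)\le\alpha_n+\delta_{n-1}+B\eta_n\Big(1+\frac LN\Big)+\frac{2BT_n}L. \tag{2}$$

**Passing to the limit.** The measure $\mu$ is invariant, so $S_L\varphi/L$ converges $\mu$-almost everywhere to a function $\varphi^*$. Also, $\rho_L$ decreases to a function $\rho_\infty$.

In (2), let $N\to\infty$ along the subsequence defining $\mu$. Then let $L\to\infty$, using bounded convergence, and finally let $n\to\infty$. We obtain
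$$\int\big(|\varphi^*|+\rho_\infty\big)\,d\mu=0 .$$
Thus $\varphi^*=\rho_\infty=0$ almost everywhere, and $\int\varphi\,d\mu=\int\varphi^*d\mu=0$. The equality $\rho_\infty(y)=0$ says that the closure of the forward orbit of $y$ contains $Y$. Finally, a set of full $\mu$-measure has full measure for almost every ergodic component. ∎

## 3. Greedy steering of a continuous potential

Fix $\beta>0$, a sequence $\theta_t\to0$, and a set of *free times* in $\mathbb N$. Consider a construction that successively produces nonempty compact subsets $P_0\supset P_1\supset\cdots$ of $X$. At each free time $n$, having seen $P_0,\dots,P_{n-1}$, we choose a sign $\sigma_n\in\{\pm1\}$. Assume that, whatever signs we choose,

* **(i)** $\sigma_n\,\varphi\circ f^n\ge\beta$ on $P_n$ for every free $n$;
* **(ii)** $\operatorname{diam}f^i(P_{i+t})\le\theta_t$ for all $i,t\ge0$.

By (ii), $\bigcap_nP_n$ is a single point $x$.

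**Lemma 1.** *There are constants $K\ge C>0$ and a function $e$ with $e(L)/L\downarrow0$, depending only on $\varphi$, $\beta$ and $(\theta_t)$, with the following property. One can choose the signs, and real numbers $s_0=0,s_1,\dots$, so that*

* **(a)** $|s_{n+1}-s_n|\le C$ *for all $n$;*
* **(b)** $|s_{n+1}|\le\max(|s_n|-\beta/2,\ K)$ *for all free $n$;*
* **(c)** $|S_L\varphi(f^nx)-(s_{n+L}-s_n)|\le e(L)$ *for all $n$ and $L$.*

*Proof.* Choose $1\le t_0<t_1<\cdots$ so that $\varphi$ oscillates by at most $\beta2^{-k-2}$ on sets of diameter at most $\theta_{t_k}$. As soon as $P_n$ is produced, pick a point $z_n\in P_n$. For $i\ge0$ put
$$b_0(i)=\varphi(f^iz_{i+t_0}),\qquad b_k(i)=\varphi(f^iz_{i+t_k})-\varphi(f^iz_{i+t_{k-1}})\quad(k\ge1),$$
and put $b_k(i)=0$ for $i<0$. By (ii),
$$\varphi(f^ix)=\sum_{k\ge0}b_k(i)\quad(i\ge0),\qquad |b_k(i)|\le\beta2^{-k-1}\quad(k\ge1). \tag{3}$$

The term $b_k(i)$ is known at time $i+t_k$. We regroup the terms according to this time:
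$$c_n=\sum_{k\ge0}b_k(n+t_0-t_k),\qquad s_n=\sum_{0\le j<n}c_j,$$
with $s_n=0$ for $n\le0$. Then $c_n$ is known at time $n+t_0$, so $s_{n-t_0}$ is known before $P_n$ is produced. We may therefore use the following rule.

> At a free time $n$, choose $\sigma_n=-1$ if $s_{n-t_0}>0$, and $\sigma_n=+1$ otherwise.

By (3), $|c_n-b_0(n)|\le\beta/2$. This gives (a) with $C=\|\varphi\|_\infty+\beta/2$. Together with (i), it also gives $\sigma_nc_n\ge\beta/2$ for free $n$.

Let $n$ be free. If $|s_n|>Ct_0$, then $s_{n-t_0}$ has the sign of $s_n$, so $c_n$ has the opposite sign. Since $\beta/2\le|c_n|\le C<|s_n|$, we get $|s_{n+1}|\le|s_n|-\beta/2$. If $|s_n|\le Ct_0$, then $|s_{n+1}|\le K:=C(t_0+1)$. This proves (b).

Shifting an interval of length $L$ by $t_k-t_0$ changes the sum of $b_k$ over it by at most $2\min(L,t_k)\sup|b_k|$. There is no shift for $k=0$. So (3) gives (c) with
$$e(L)=\beta\sum_{k\ge1}2^{-k}\min(L,t_k).$$
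By dominated convergence, $e(L)/L\downarrow0$. ∎

## 4. Proof of Theorem B

**Excursions.** Choose $r\ge1$ with $\zeta_r\le1/2$ and cut chains into pieces of length $r$. This gives $Z\ge1$ and $\lambda\in(0,1)$ such that every chain satisfies
$$\operatorname{Lip}(f^{-i}|D_i)\le Z\lambda^{2i}. \tag{4}$$

An *$n$-excursion* from a plaque is a sojourn (F4) with $\delta=\delta_n:=2^{-n}$, of length $N$, followed by a chain of length $m\ge1$. We fix $m$, depending only on $n$, so large that $Z_\delta Z\lambda^{2m}\le\lambda^{N+m}/Z$. The excursion has length $\ell_n=N+m$, and its final plaque $E$ satisfies
$$\operatorname{Lip}(f^{-i}|E)\le Z\lambda^i\quad(0\le i\le\ell_n),\qquad \operatorname{Lip}(f^{-\ell_n}|E)\le\lambda^{\ell_n}/Z. \tag{5}$$
Put $\theta_t=Z^2\lambda^t\operatorname{diam}X$, and let $C,K,e$ be given by Lemma 1.

**The tail.** Take any scale with
$$T_n\ge1+\ell_n(1+2C/\beta),\qquad \kappa_n\text{ even},\qquad \kappa_n\ge12\cdot2^n .$$
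Call an $n$-block *central* if it begins at $(k+\frac12)T_{n+1}$ for some $k\in\mathbb N$. Let $R$ be the union of all central blocks. Then $0\notin R$.

Each integer lies in only finitely many central blocks. Two central blocks of the same size are never adjacent. Neither are two of different sizes, because the ends $p$ and $p+T_n$ of a central $n$-block are not multiples of $T_{n+1}$. Thus the components of $R$ are the maximal central blocks, which gives (T1).

If an $n$-block $I$ is not contained in $R$, then $I\cap R_{n-1}$ is exactly the central $(n-1)$-block in $I$. This gives (T2) with $\varepsilon_n=2/\kappa_n$.

**The orbit.** Start with the given plaque $D_0=P_0$ and proceed as follows.

* On reaching the first time $p$ of a component of $R_n$, make an $n$-excursion from $D_p$ to a plaque $D_{p+\ell_n}$. Put $P_j=f^{-(p+\ell_n)}(D_{p+\ell_n})$ for $p<j\le p+\ell_n$.
* Every time $j\ge1$ outside these intervals $(p,p+\ell_n]$ is free. At such a time, use (F2) to choose a plaque $D_j\subset f(D_{j-1})$ of sign $\sigma_j$, and put $P_j=f^{-j}(D_j)$.

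The sets $P_j$ are nested, and (i) holds by (F1).

To check (ii), write $P_{i+t}=f^{-j}(D_j)$ with $j\ge i+t$. Going back from time $j$ to time $i$, we cross some number $k$ of whole excursions, at most $k+1$ chains, and at most one partial excursion. By (4) and (5),
$$\operatorname{Lip}(f^{-(j-i)}|D_j)\le Z^{-k}Z^{k+1}Z\,\lambda^{j-i}\le Z^2\lambda^t .$$
So (ii) holds. Choose the signs by Lemma 1, and let $x\in D_0$ be the resulting point.

**Control.** Each component of $R_n$ contains an $n$-excursion, so (C1) holds.

We claim that $|s_j|\le K$ unless $p<j<p+T_n$ for some component $[p,p+T_n)$. This holds for $j=0,1$, and by (b) free times preserve the bound. Suppose that $|s_p|\le K$ at the start of a component. The time $p$ is free, so $|s_{p+1}|\le K$. By (a),
$$|s_{p+\ell_n+1}|\le K+C\ell_n .$$
The remaining $T_n-\ell_n-1\ge2C\ell_n/\beta$ times of the component are free. So (b) gives $|s_{p+T_n}|\le K$, which proves the claim.

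The claim applies at both ends of every $n$-block $I\not\subset R_{\ge n+1}$. By (c),
$$\Big|\sum_{i\in I}\varphi(f^ix)\Big|\le2K+e(T_n).$$
This is (C2) with $\alpha_n=(2K+e(T_n))/T_n\downarrow0$. ∎

Theorems A and B together give [BDB, Corollary 3]. Because (2) is uniform in $x$, they also give positive entropy with little extra work.

**Corollary 2.** *If there is a flip-flop family with sojourns along $Y$, then there is an ergodic measure $\nu$ with $\operatorname{supp}\nu\supset Y$, $\int\varphi\,d\nu=0$ and $h_\nu(f)>0$.*

*Proof.* In each $0$-block $[p,p+T_0)$ disjoint from $R$, prescribe the sign at time $p+1$ arbitrarily instead of leaving it free. In the estimate of $s_j$, this block behaves like a component with an excursion of length $1\le\ell_0$. So every prescription yields a controlled point, with the same $T_n,R,\alpha_n,\delta_n$.

Our tail has $\eta_0\le1/2$. If $T_0\mid N$, then by (1) at least $N/(2T_0)$ signs in $[0,N)$ can be prescribed. By (F1), we obtain an $(N,\epsilon)$-separated set $E_N$ of at least $2^{N/(2T_0)}$ controlled points, with $\epsilon>0$ independent of $N$.

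Misiurewicz's argument [W, proof of Theorem 8.6] shows that, for such separated sets, the measures $\frac1{\#E_N}\sum_{x\in E_N}\mu_N(x)$ have an invariant limit point $\mu$ with
$$h_\mu(f)\ge\limsup_N\tfrac1N\log\#E_N>0.$$
Inequality (2) passes to these averages, so $\mu$ satisfies the conclusion of Theorem A. The ergodic components with positive entropy have positive total weight, so one of them has all the required properties. ∎

## 5. Diffeomorphisms

Let $f\in\operatorname{Diff}^1(M)$ and let $\varphi:M\to\mathbb R$ be continuous. Let $O$ be a hyperbolic periodic saddle orbit with unstable dimension $u$. Its homoclinic class $H$ is the closure of the transverse intersections of $W^u(O)$ and $W^s(O)$.

A *disc* is a compact $C^1$-embedded $u$-dimensional disc. We call a family of discs:

* *invariant* if the image of each member contains a member;
* *transversal* if there are $r>0$ and a compact piece $W$ of $W^s(O)$ such that the interior of each member contains an intrinsic $r$-ball, centred at some $y\in W$, whose tangent planes make an angle at least $r$ with $T_yW^s(O)$ (in normal coordinates at $y$);
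* *expanding with sign $\pm$* if there are $a,b>0$ such that, for every chain $D_0,\dots,D_n$, every $y\in f^{-n}(D_n)$ and every unit $v\in T_yD_0$,
$$\log\|Df^nv\|\ge an-b,\qquad \pm S_n\varphi(y)\ge an-b.$$

We use two standard facts [PM, Chapter 2].

**Graph transform.** Around each point of $O$ take a small box $B^u\times B^s$, in adapted coordinates whose axes are the local invariant manifolds. The family $\mathcal Q$ of $C^1$ graphs $B^u\to B^s$ of slope at most 1 is invariant and transversal. If $\varphi$ has negative average on $O$ and the boxes are small enough, $\mathcal Q$ is expanding with sign $-$. On its members, intrinsic and ambient distances are uniformly comparable.

**Inclination lemma.** Let $\mathcal G$ be transversal and let $\mathcal N$ be a $C^1$-neighbourhood of a disc in $W^u(O)$. Then there is $m_0$ such that every $D\in\mathcal G$ has an image $f^m(D)$, $0\le m\le m_0$, containing a member of $\mathcal N$. (The time in the usual proof depends on $D$ only through $r$ and $W$.) In particular, a member of $\mathcal Q$ is reached in bounded time.

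**Proposition 3.** *Suppose that $\varphi$ has negative average on $O$. Let $\mathcal B$ be an invariant, transversal family that is expanding with sign $+$. Suppose that $f(D)$ contains a member of $\mathcal B$ for all $D$ in a $C^1$-neighbourhood of some disc in $W^u(O)$. Then there is an ergodic measure with support $H$, zero integral of $\varphi$, and positive entropy.*

*Proof.* By the inclination lemma and invariance, there is $\tau$ such that the $f^\tau$-image of each member of $\mathcal Q$ contains a member of $\mathcal B$, and conversely.

Let $N>2\tau$ and $D\in\mathcal Q$. We find two members $D^\pm$ of $\mathcal Q$ inside $f^N(D)$. For $D^-$, stay in $\mathcal Q$ for $N$ steps. For $D^+$, go to $\mathcal B$, stay there for $N-2\tau$ steps, and return. The transitions contribute a bounded amount to the Birkhoff sum and to the logarithm of the expansion.

Fix $N$ large and coprime to the period of $O$, and put $g=f^N$ and $\psi=(S_N\varphi)\circ g^{-1}$. Then
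$$\pm\psi\ge1\text{ on }D^\pm,\qquad \operatorname{Lip}(g^{-1}|D^\pm)\le\tfrac12. \tag{6}$$

Let $\mathfrak F^\pm$ consist of the sets $E\cap H$, where $E\in\mathcal Q$ lies in a compact piece of $W^u(O)$ and satisfies (6) with sign $\pm$. Such discs exist: start from $D=B^u\times\{0\}$. Each $E\cap H$ is nonempty, because $E$ crosses $W^s(O)$ transversally. By (6), conditions (F1)–(F3) hold for $g|H$ and $\psi$, with $\zeta_n=2^{-n}$.

For (F4), choose transverse homoclinic points $z_1,\dots,z_k$ that are $\delta/2$-dense in $H$. Take a small disc of $W^u(O)$ centred at each $z_i$. A small $C^1$-neighbourhood $\mathcal N_i$ of it is a transversal family of discs contained in $B(z_i,\delta/2)$.

By coprimality, $O$ is a single orbit of $g$, with the same invariant manifolds. The inclination lemma for $g$ therefore leads from any $D\in\mathcal Q$ through $\mathcal N_1,\dots,\mathcal N_k$ and back to $\mathcal Q$, in bounded time. Append one or more steps of type (6) to make this time independent of $D$. Since $g^{-1}$ is Lipschitz on $M$, this proves (F4) with $Y=H$.

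Corollary 2, with $X=Y=H$, gives a $g$-ergodic measure $\nu$ with support $H$, $\int\psi\,d\nu=0$ and positive entropy. The measure $\frac1N\sum_{j<N}f^j_*\nu$ is $f$-ergodic and has the required properties. ∎

### Proof of Theorem C

We quote two perturbation results. Both precede [BDB], and neither concerns invariant measures.

**(E1)** ([BBD, §§3–5], in particular Propositions 4.2, 5.2, 5.3 and Lemma 4.6.) Consider a $C^1$-open set of diffeomorphisms having two continuously varying saddles of different indices in the same chain recurrence class. Every $f$ in an open and dense subset has a *flip-flop configuration*. Such a configuration provides:

* a saddle orbit $O$, of some unstable dimension $u$;
* an open set $V$ such that $\Gamma=\bigcap_{n\in\mathbb Z}f^n(\overline V)$ is a nonempty hyperbolic set of unstable dimension greater than $u$;
* a continuous, strictly invariant cone field of index $u$ on $\overline V$, whose vectors are uniformly expanded;
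* a family $\mathcal B$ of discs in $V$ tangent to the cones, one of which lies in $W^u(O)$, such that $f(D)$ contains a member of $\mathcal B$ for every $D$ in a $C^1$-neighbourhood of $\mathcal B$;
* a compact piece of $W^s(O)\cap V$, transverse to the cones, which meets every $D\in\mathcal B$ at a distance from $\partial D$ that is uniformly bounded below.

**(E2)** ([BDU], [RHU].) For every $f$ in an open and dense subset of $\mathcal{RT}(M)$, at least one of the two strong foliations has all its leaves dense.

For a transitive diffeomorphism, $M$ is a single chain recurrence class. So on an open and dense subset of $\mathcal{RT}(M)$, the conclusion of (E2) holds and both $f$ and $f^{-1}$ have flip-flop configurations. The conclusion of Theorem C is unchanged under inversion. We may therefore assume that all strong unstable leaves of $f$ are dense.

Put $\varphi=\log\|Df|E^c\|$, and take $O,V,\Gamma,\mathcal B$ from (E1). Every ergodic measure has either $\dim E^{uu}$ or $\dim E^{uu}+1$ positive exponents. Hence $u=\dim E^{uu}$, the average of $\varphi$ on $O$ is negative, and $\varphi$ has positive integral for every invariant measure on $\Gamma$.

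There is $m$ such that $S_m\varphi\ge1$ along every orbit segment of length $m$ in $\overline V$. Otherwise, the empirical measures of longer and longer segments would accumulate on an invariant measure on $\Gamma$ with nonpositive integral. Thus $\mathcal B$ is expanding with sign $+$. It is transversal by the last item of (E1) and continuity of the cones. So Proposition 3 applies.

It remains to see that $H=M$, for which we repeat the short argument of [BDB, §7]. Take $q\in O$. Every strong unstable leaf passes near $q$, so it crosses $W^s_{\rm loc}(q)$ transversally. By compactness, every leaf ball of some fixed radius does so.

The manifold $W^u(q)$ is a strong unstable leaf, hence dense. Any nonempty open set therefore contains a small disc of $W^u(q)$, and some forward image of that disc contains a leaf ball of the fixed radius. So the open set contains a transverse homoclinic point, and $H=M$. ∎
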